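\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\one}{\mathbf 1}
\newcommand{\pa}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Chern--Simons--Higgs vortices of arbitrary rank]
{Non-abelian Chern--Simons--Higgs vortices of arbitrary rank on the plane and on compact surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a complex simple Lie algebra of rank $N$. We study the self-dual
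Chern--Simons--Higgs system of $\g$ by blowing up analysis and by identities of
Pohozaev type. On the plane we obtain non-topological solutions for every
configuration of vortex points. On a compact surface we find, for large
coupling, a solution near each of the $2^N$ vacua. We also prove the
Palais--Smale condition in every rank, which Han and Tarantello left open for
$N\geq6$.
\end{abstract}
\maketitle

\section{\bf Introduction and Main results}

Let $M$ be the plane or a flat torus, and let $p_1,\dots,p_n\in M$. The vortices
of the abelian Chern--Simons--Higgs model solve
\begin{equation}\label{abelian}
\Delta u=\lambda e^u(e^u-1)+4\pi\sum_{s=1}^n\delta_{p_s}.
\end{equation}
The model has two vacua, $e^u=1$ and $e^u=0$. Wherever the points are placed,
there is on the plane a topological solution, with $e^u\to1$ at infinity
\cite{W}, and there are non-topological ones, with $e^u\to0$ \cite{CI}. On a
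torus there are two solutions for large $\lambda$ (\cite{CY}, \cite{T}).

The non-abelian model (see \cite{D}, \cite{Y}) leads to a system. Let
$A=(A_{ij})$ be the Cartan matrix of a complex simple Lie algebra $\g$ of rank
$N$, and let $M$ be the plane or a closed connected Riemannian surface. We
consider
\begin{equation}\label{sys}
\Delta u_i=\lambda\sum_{j=1}^NA_{ij}e^{u_j}\Big(\sum_{k=1}^NA_{jk}e^{u_k}-1\Big)
+4\pi\sum_{s=1}^{n_i}\delta_{p_{is}},\qquad 1\le i\le N .
\end{equation}
The points $p_{is}$ may coincide and some $n_i$ may vanish. We only assume
$|n|=\sum_in_i\geq1$. There are now $2^N$ vacua $e^u=\xi^J$, indexed by the
subsets $J\subset\{1,\dots,N\}$:
\[
(A\xi^J)_j=1\quad\text{for }j\in J,\qquad \xi^J_j=0\quad\text{for }j\notin J .
\]

On the plane, Yang \cite{Y} found topological solutions for every $\g$. The
existence of non-topological solutions with prescribed vortex points is a
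long-standing problem. Ao, Lin and Wei (\cite{ALW1}, \cite{ALW2}) solved it in
rank two, under restrictions on the numbers and the centres of mass of the
points. For radial solutions in rank two see \cite{WZ}, \cite{HL}. We know of no
result for general configurations in higher rank.

On a torus, Nolasco and Tarantello \cite{NT} found two solutions for $SU(3)$, and
Han, Lin and Yang \cite{HLY} found one for every $\g$. Han and Tarantello
\cite{HT} obtained a second solution for $SU(N+1)$ with $3\le N\le5$, and left the
Palais--Smale condition open for $N\ge6$. Solutions of $SU(3)$ near the other
vacua were constructed under additional hypotheses in \cite{LY}, \cite{FLL}.

Our first result concerns the plane. Let $w_0$ be the longest element of the Weyl
group, and define $i^*$ by $w_0\alpha_i=-\alpha_{i^*}$.

\begin{theorem}\label{plane}
Let $M=\R^2$ and $\lambda>0$, and let $\g$ and the points $p_{is}$ be arbitrary.
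For every sufficiently small $\ep>0$, system \eqref{sys} has a solution with
\[
u_i(z)=-2\beta_i\log|z|+O(1)\quad\text{as }|z|\to\infty,\qquad
\beta_i=n_{i^*}+2+O(\ep^2),
\]
and $C^{-1}\ep^2\le\sup e^{u_i}\le C\ep^2$ for all $i$, where $C$ does not depend
on $\ep$. In particular there are infinitely many non-topological solutions.
\end{theorem}

On a compact surface every vacuum carries vortices.

\begin{theorem}\label{compact}
Let $M$ be closed. There are constants $\Lambda$ and $C$, depending only on $M$
and $\g$, such that the following holds for $\lambda\ge\Lambda|n|^2$. Every
solution of \eqref{sys} satisfies
\begin{equation}\label{type}
\int_M|e^u-\xi^J|\le\frac{C|n|^2}{\lambda}
\end{equation}
for exactly one $J$, which we call its type. For every $J$ there is a solution of
type $J$, and the solutions of type $J$ have total Leray--Schauder degree
$(-1)^{N-|J|}$.
\end{theorem}

\begin{corollary}
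For every $\g$ and all vortex points, \eqref{sys} has at least $2^N$ doubly
periodic solutions when $\lambda$ is large.
\end{corollary}

The third result answers the question in \cite{HT}. The action functional
$\mathcal I$ of \eqref{sys} is recalled in \eqref{action}.

\begin{theorem}\label{PS}
Let $M$ be closed and $\lambda>0$. Every sequence $v^k\in H^1(M,\R^N)$ with
$\mathcal I'(v^k)\to0$ has a strongly convergent subsequence. Thus $\mathcal I$
satisfies the Palais--Smale condition for every $\g$.
\end{theorem}

For $N=1$ these statements contain the existence results of \cite{CI} and
\cite{T}. For $SU(3)$ they remove the restrictions in \cite{ALW1} and give four
periodic solutions. On the plane we do not prescribe the exponents $\beta_i$, and
we do not treat the intermediate vacua.

The proof of Theorem \ref{plane} runs as follows. After rescaling, \eqref{sys}
becomes a small perturbation of the Toda system. The latter has an explicit
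family of solutions $x^\nu$ with the given vortex points, where $\nu$ runs over a
maximal unipotent group. The problem reduces to finding a stable set of critical
points of
\[
\Phi(\nu)=\frac12\int_{\R^2}x^\nu\cdot Sx^\nu ,
\]
where $S$ is the symmetrized Cartan matrix. We do not compute $\Phi$ or its
Hessian. Instead, an identity of Pohozaev type expresses the entropy of $x^\nu$
through data at the singular point, and shows that $x^\nu$ must concentrate as
$\nu\to\infty$. Hence $\Phi$ is proper, and a rotation symmetry shows that
$\nabla\Phi$ has degree one.

Two steps of our proofs have parallels in the work of Li, Liu and Yang \cite{LLY} on
Moser--Trudinger inequalities for vector bundles. They rescale a concentrating
vector-valued sequence and pair it with a fixed vector to reach a scalar problem.
They then evaluate the concentrating integral by a Pohozaev identity around the
pole. We use the first device in Section 3, and the identity in Section
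6 resembles the second. Perturbation from the Toda system goes back to \cite{CI} and \cite{ALW1}, the
explicit solutions to \cite{LS}, and a circle action was used to compute a degree
for \eqref{abelian} in \cite{CKL}. Theorem \ref{compact} combines the Bogomolny
energy identity with an estimate in the style of Modica and Mortola. We also need
the following two results, in which $B$ is a disc in $\R^2$.

\begin{thmA}[{\cite[Corollary 3.2]{LLY}}]
For $\beta<2\pi$, the integral $\int_Be^{\beta|\eta|^2}$ is bounded on the unit
ball of $H^1(B,\R^N)$.
\end{thmA}

\begin{thmB}[{\cite[Theorem 1]{BM}}]
If $-\Delta w=f\in L^1(B)$, $w=0$ on $\pa B$ and $\beta<4\pi$, then
$\int_B\exp(\beta|w|/\|f\|_{L^1})\le C(B,\beta)$.
\end{thmB}

Section 2 fixes the notation. Section 3 contains the blowing up analysis and
proves Theorem \ref{PS}, and Section 4 proves Theorem \ref{compact}. Section 5
describes the limit system on the plane, Section 6 derives and applies the
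Pohozaev identity, and Section 7 proves Theorem \ref{plane}. A nondegeneracy
statement is postponed to the Appendix.

\section{\bf Preliminaries}

Let $\alpha_j$ be the simple roots, $h_j$ the simple coroots, and
$A_{ij}=\alpha_i(h_j)$. Then $A_{ii}=2$, $A_{ij}\le0$ for $i\ne j$, and the Dynkin
diagram is connected. There is a positive diagonal matrix
$D=\operatorname{diag}(D_j)$ such that $S=DA$ is symmetric and positive definite.
The entries of $A^{-1}$ are positive. The inverse of each principal submatrix
$A_J$ has nonnegative entries and a positive diagonal. Consequently
\begin{equation}\label{vac}
\xi^J_j>0\quad(j\in J),\qquad 1-(A\xi^J)_j\ge1\quad(j\notin J).
\end{equation}

Functions of vectors are taken componentwise, $x\circ y=(x_jy_j)_j$, and
$\one=(1,\dots,1)$. With $\mu_i=\sum_s\delta_{p_{is}}$, system \eqref{sys} reads
\[
\Delta u=-\lambda AF(e^u)+4\pi\mu,\qquad F(x)=x\circ(\one-Ax).
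\]
A solution is smooth away from the vortex points. In an isothermal coordinate $z$
centred at $p$, the function $u_i-2\mu_i(\{p\})\log|z|$ is smooth. In particular
$e^u$ is smooth everywhere. The symmetry of $S$ gives
\begin{equation}\label{sym}
\sum_jD_jx_j(Aa)_j=x\cdot Sa=\sum_jD_j(Ax)_ja_j\qquad(x,a\in\R^N).
\end{equation}
For $x\ge0$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{Q}
Q(x):=\sum_jD_jx_j(Ax)_j^2\ \ge\ \frac{(x\cdot Sx)^2}{\sum_jD_jx_j}\ \ge\ c|x|^3 .
\end{equation}

Suppose that $M$ is closed, and denote mean values by a bar. Let $u^0$ solve
$\Delta u^0=4\pi(\mu-n/|M|)$ with $\overline{u^0}=0$, and put $b=4\pi A^{-1}n$.
All $b_j$ are positive. Then $u=u^0+v$ solves \eqref{sys} exactly when $v$ is a
critical point of
\begin{equation}\label{action}
\mathcal I(v)=\int_M\Big\{\frac12\nabla v\cdot DA^{-1}\nabla v
+\lambda\Big(\frac12x\cdot Sx-\sum_jD_jx_j\Big)\Big\}+Db\cdot\bar v,
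\qquad x=e^{u^0+v}.
\end{equation}
Here $DA^{-1}=DS^{-1}D$ is symmetric and positive definite.

We write $B_r$ for Euclidean discs and $\Delta_0$ for the Euclidean Laplacian.

\begin{lemma}\label{small}
{\rm(i)} If $\eta^k\to0$ in $H^1$ of a disc or of $M$, then $e^{\eta^k}\to\one$ in
$L^p$ for every $p<\infty$.

{\rm(ii)} If $\|\Delta_0w\|_{L^1(B_r)}\le\frac12$ and $\|w^+\|_{L^1(B_r)}\le L$,
then $\int_{B_{r/2}}e^{16w}\le C(r,L)$.
\end{lemma}

\begin{proof}
(i) We have $p|\eta|\le|\eta|^2/\|\eta\|_{H^1}^2+p^2\|\eta\|_{H^1}^2/4$. By
Theorem A, $e^{|\eta^k|}$ is bounded in every $L^p$, and it tends to $1$ in
measure.

(ii) Write $w=w_1+w_2$, with $w_1=0$ on $\pa B_r$ and $w_2$ harmonic. Theorem B
bounds $\int e^{16|w_1|}$. Hence $w_2^+$ is bounded in $L^1(B_r)$, and $w_2\le C$
on $B_{r/2}$ by the mean value property.
\end{proof}

\section{\bf Blowing up analysis}

In this section $M$ is closed, $\mathcal I'(v^k)\to0$, and $x^k=e^{u^0+v^k}$.
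Constants may depend on $\lambda$ and on the vortex points. Testing with constant
vectors gives
\begin{equation}\label{flux}
\lambda\int_MF(x^k)\to b .
\end{equation}
Since $\sum_jD_jF_j(x)=\sum_jD_jx_j-x\cdot Sx$, the sequence $x^k$ is bounded in
$L^2$. Write $v^k=w^k+\eta^k$, where $\bar\eta^k=0$ and
\begin{equation}\label{weq}
-\Delta w^k=\lambda A\big(F(x^k)-\overline{F(x^k)}\big).
\end{equation}
For $\bar\psi=0$ we have
$\int\nabla\eta^k\cdot DA^{-1}\nabla\psi=\mathcal I'(v^k)\psi$. Therefore
$\eta^k\to0$ in $H^1$.

\begin{lemma}\label{noconc}
For every $\ep>0$ there is $r>0$ such that, for all $k$, the integral of $|x^k|^2$
over any geodesic ball of radius $r$ is at most $\ep$.
\end{lemma}

\begin{proof}
Suppose that this fails for some $\ep$, which we may take as small as we like.
Along a subsequence there are $r_k\to0$ such that the largest of these integrals,
over balls of radius $r_k$, equals $\ep$. Let it be attained at the centre $p_k$,
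and assume $p_k\to p$. Take an isothermal coordinate centred at $p$, with
conformal factor $1$ at $p$, and put
\[
X^k(z)=r_k\,x^k(p_k+r_kz).
\]
For large $k$, and for $z$ in a given compact set,
\begin{equation}\label{mass}
\int_{B_2}|X^k|^2\ge\frac\ep2,\qquad \int_{B_{1/2}(z)}|X^k|^2\le2\ep .
\end{equation}
Moreover $\limsup_k\int_{B_R}|X^k|^2$ is bounded independently of $R$.

Let $m_j=\mu_j(\{p\})$ and $a_k=-p_k/r_k$. We can write
\[
X^k_j=\rho^k_j\,e^{\tilde\eta^k_j+\tilde w^k_j},\qquad
\rho_j^k(z)=\Big(\frac{|z-a_k|}{1+|a_k|}\Big)^{2m_j}.
\]
Here $\tilde\eta^k$ is the rescaling of the sum of $\eta^k$ and the smooth part of
$u^0$, minus its mean over $B_1$. The function $\tilde w^k$ is the rescaling of
$w^k$ plus a constant vector. Then $\tilde\eta^k\to0$ in $H^1_{loc}$. Along a
subsequence, $\rho_j^k$ converges locally uniformly to $\rho_j$, which is either
$1$ or of the form $c|z-a|^{2m_j}$ with $c>0$. Also $\log\rho_j^k$ is bounded in
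$L^1_{loc}$. By \eqref{weq},
\[
\Delta_0\tilde w^k=\lambda(1+o(1))A(X^k\circ AX^k)+O(r_k|X^k|+r_k^2).
\]

Since $\tilde w^k_j\le X^k_j+|\log\rho^k_j|+|\tilde\eta^k_j|$, the positive parts
of $\tilde w^k$ are bounded in $L^1_{loc}$. If $\ep$ is small, \eqref{mass} and
Lemma \ref{small} show that $X^k$ is bounded in $L^8_{loc}$. Thus
$\Delta_0\tilde w^k$ is bounded in $L^2_{loc}$, and $\tilde w^k$ is locally bounded
above. By Harnack's inequality, along a subsequence each $\tilde w^k_j$ tends
locally uniformly either to $-\infty$ or to a function $w_j$. Hence $X^k\to X$ in
$L^2_{loc}$, where $X_j=0$ in the first case, while in the second case
\[
X_j=\rho_je^{w_j},\qquad \Delta_0w_j=\lambda\big(A(X\circ AX)\big)_j .
\]
The limit $X$ is smooth and lies in $L^2(\R^2)$. It is nonzero by \eqref{mass}.

We now pair $X$ with the fixed vector $(D_1,\dots,D_N)$. As $\log\rho_j$ is
harmonic where $\rho_j>0$, we have
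$\Delta_0X_j\ge\lambda X_j(A(X\circ AX))_j$ for all $j$. By \eqref{sym},
\[
\Delta_0\sum_jD_jX_j\ge\lambda Q(X)\ge0 .
\]
A nonnegative subharmonic function in $L^2(\R^2)$ vanishes, by the mean value
inequality. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{PS}]
We have $|\Delta w^k|\le C(1+|x^k|^2)$ and $w^k_j\le x^k_j+|u_j^0|+|\eta^k_j|$. By
Lemma \ref{noconc}, Lemma \ref{small}(ii) applies on the discs of a fixed finite
cover of $M$. So $e^{w^k}$ is bounded in $L^{16}$ and $x^k$ is bounded in $L^8$.
Then \eqref{weq} bounds $w^k-\bar w^k$ in $W^{2,2}$, hence uniformly, and
$\bar w^k_j\le C$ by Jensen's inequality. From \eqref{flux},
\[
b_j+o(1)\le C\|x^k_j\|_{L^2}\le Ce^{\bar w^k_j}.
\]
Since $b_j>0$, the means are also bounded below. Thus $w^k$ is precompact in
$H^1$, and so is $v^k=w^k+\eta^k$.
\end{proof}

\section{\bf The proof of Theorem \ref{compact}}

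In this section $c$ and $C$ depend only on $M$ and $\g$, unless we say otherwise.
For $s\in[0,1]$ and $v\in C^0(M,\R^N)$, put $u=su^0+v$, $x=e^u$, and
\[
T_s(v)=\bar v+\overline{F(x)}-\frac{b}{\lambda|M|}
+s\lambda(-\Delta)^{-1}A\big(F(x)-\overline{F(x)}\big),
\]
where $(-\Delta)^{-1}$ acts on functions of mean zero. The function $e^{su^0}$ is
bounded, and it is continuous in $s$ with values in every $L^p$, $p<\infty$. So
$(s,v)\mapsto T_s(v)$ is continuous and compact. Its fixed points are the
solutions of
\begin{equation}\label{hom}
\Delta u=-s\lambda AF(x)+4\pi s\mu,\qquad \lambda\int_MF(x)=b .
\end{equation}
For $s=1$ these are the solutions of \eqref{sys}. We set
\[
q=e^{u/2},\qquad W(x)=\sum_jD_jx_j\big(1-(Ax)_j\big)^2 .
\]

\begin{lemma}\label{energy}
Every solution of \eqref{hom} satisfies
$\int_M|\nabla q|^2+\lambda\int_MW(x)\le C|n|$.
\end{lemma}

\begin{proof}
By \eqref{sym}, $x\cdot SF(x)=\sum_jD_jF_j(x)-W(x)$. If $s>0$, multiply the $i$-th
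equation by $D_ix_i$ and integrate outside discs of radius $r$ around the vortex
points. At a point of multiplicity $m>0$ for $u_i$ the boundary term is
$O(r^{2sm})$. Letting $r\to0$ and summing over $i$, we get
\[
\sum_iD_i\int_Mx_i|\nabla u_i|^2+s\lambda\int_MW(x)=s\sum_jD_jb_j .
\]
This gives the claim, because $x_i|\nabla u_i|^2=4|\nabla q_i|^2$ and $s\le1$.

If $s=0$, then $x$ is constant and $F(x)=b/(\lambda|M|)$. Since
$Sb=4\pi Dn\ge0$, we get $\lambda|M|\,W(x)\le\sum_jD_jb_j$.
\end{proof}

\begin{lemma}\label{apriori}
For fixed $\lambda$ and fixed vortex points, the fixed points of $T_s$ are bounded
in $C^0$, uniformly in $s\in[0,1]$.
\end{lemma}

\begin{proof}
Here the constants depend on all the data. By \eqref{Q}, $W(x)\ge c|x|^3-C$. So
Lemma \ref{energy} bounds $q$ in $H^1$, and hence $x$ in $L^4$. Thus $\Delta v$ is
bounded in $L^2$ and $v-\bar v$ is bounded in $C^0$. Jensen's inequality gives
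$e^{\bar v_j}\le\bar x_j\le C$. Finally
$b_j=\lambda\int F_j(x)\le Ce^{\bar v_j}$.
\end{proof}

The next lemma separates the vacua. Put $q^J=\sqrt{\xi^J}$.

\begin{lemma}\label{sep}
If $\Lambda$ is large and $\lambda\ge\Lambda|n|^2$, then for every solution of
\eqref{hom} there is $J$ with
\[
\int_M\big(|q-q^J|^2+|x-\xi^J|^2\big)\le\frac{C|n|^2}{\lambda}.
\]
\end{lemma}

\begin{proof}
The zeros of $W$ in $\{x\ge0\}$ are exactly the $\xi^J$. By \eqref{vac}, near
$\xi^J$ we have
\[
W(x)\ge c\sum_{j\notin J}q_j^2+c\sum_{j\in J}\big(A(x-\xi^J)\big)_j^2
\ge c\,|q-q^J|^2,
\]
because $A_J$ is invertible. Let $d$ be the least distance between two of the
points $q^J$. Let $\Omega_J\subset M$ be the set where $|q-q^J|\le d/4$, and let
$\Omega_*$ be the complement of the union of these sets. Then
$W\ge c|q-q^J|^2$ on $\Omega_J$, and $W\ge c(1+|x|^3)$ on $\Omega_*$. By Lemma
\ref{energy}, $|\Omega_*|\le C|n|/\lambda$. So for large $\Lambda$ there is $J$
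with $|\Omega_J|\ge2^{-N-1}|M|$.

Consider
\[
\chi=\min\big\{1,\ (4|q-q^J|/d-1)^+\big\}.
\]
This function vanishes on $\Omega_J$ and equals $1$ on $\Omega_{J'}$ for
$J'\ne J$. Its gradient vanishes almost everywhere outside $\Omega_*$. The
Sobolev--Poincar\'e inequality for $W^{1,1}\subset L^2$ gives
\[
\int_M\chi^2\le C\Big(\int_{\Omega_*}|\nabla q|\Big)^2
\le C|\Omega_*|\int_M|\nabla q|^2\le\frac{C|n|^2}{\lambda}.
\]
The lemma follows, since $|q-q^J|^2+|x-\xi^J|^2\le C(W(x)+\chi^2)$ pointwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compact}]
We first compute the degree. In the Jacobian matrix of $-F$ at $\xi^J$, the $j$-th
row is $\xi^J_j(A_{jk})_k$ if $j\in J$, and it is
$-(1-(A\xi^J)_j)(\delta_{jk})_k$ if $j\notin J$. By \eqref{vac} and $\det A_J>0$,
its determinant has the sign $(-1)^{N-|J|}$. Fix $\delta>0$ such that the balls of
radius $2\delta$ around the $\xi^J$ are disjoint, and such that $F$ maps each ball
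of radius $\delta$ diffeomorphically onto a neighbourhood of $0$. Put
\[
\mathcal U_J=\big\{(s,v):\ \|v\|_{C^0}<R,\quad
\|e^{su^0+v}-\xi^J\|_{L^2}<\delta|M|^{1/2}\big\},
\]
where $R$ exceeds the bound of Lemma \ref{apriori}. These sets are bounded and
relatively open in $[0,1]\times C^0$. For large $\Lambda$, Lemma \ref{sep} shows
that every fixed point lies in one of them and on the boundary of none. So the
degree of $\mathrm{Id}-T_s$ on the slice of $\mathcal U_J$ at $s$ does not depend
on $s$.

The map $T_0$ takes values in the constants. Its degree is therefore the Brouwer
degree of
\[
\R^N\ni v\mapsto\frac{b}{\lambda|M|}-F(e^v)\quad\text{on}\quad
\{|v|<R,\ |e^v-\xi^J|<\delta\}.
\]
For large $\Lambda$ there is exactly one $x\in\R^N$ with $|x-\xi^J|<\delta$ and
$F(x)=b/(\lambda|M|)$. It is close to $\xi^J$. Its entries are positive, by
\eqref{vac} and $b_j>0$. Hence the degree is $(-1)^{N-|J|}$, and \eqref{sys} has a
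solution in $\mathcal U_J$.

It remains to prove \eqref{type} for a solution of \eqref{sys}, with $J$ as in
Lemma \ref{sep}. We have
\begin{equation}\label{xeq}
\Delta x_j=4|\nabla q_j|^2-\lambda x_j(AF(x))_j .
\end{equation}
By \eqref{sym}, this gives $\Delta\sum_jD_jx_j\ge\lambda(Q(x)-x\cdot Sx)$. The
maximum principle and \eqref{Q} yield $|x|\le C$.

Let $\zeta=(x_j-\xi_j^J)_{j\in J}$ and $\Xi=\operatorname{diag}(\xi_j^J)_{j\in J}$.
Expanding \eqref{xeq} at $\xi^J$, we obtain
\[
-\Delta\zeta+\lambda(\Xi A_J)^2\zeta=f,\qquad
|f|\le C\Big(|\nabla q|^2+\lambda|x-\xi^J|^2+\lambda\sum_{j\notin J}x_j\Big).
\]
Lemmas \ref{energy} and \ref{sep} give
$\lambda\sum_{j\notin J}\int x_j\le C|n|^2$ and $\|f\|_{L^1}\le C|n|^2$. The matrix
$\Xi A_J$ is a product of two positive definite symmetric matrices, so it is
diagonalizable with positive eigenvalues. For $\kappa>0$, the operator
$\kappa(-\Delta+\kappa)^{-1}$ is a contraction on $L^1$. Hence
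$\lambda\|\zeta\|_{L^1}\le C|n|^2$, which proves \eqref{type}. For large $\Lambda$,
\eqref{type} cannot hold for two different sets $J$.
\end{proof}

\section{\bf The limit system}

From now on $M=\C$. After a dilation we may assume $\lambda=4$. We write
$\pa=\pa_z$, so that $\Delta_0=4\pa\pb$, and we put
\[
P_j(z)=\prod_{s=1}^{n_j}(z-\ep p_{js}),\qquad \ell=\log(1+|z|^2),\qquad
\varrho=\pa\pb\ell=(1+|z|^2)^{-2}.
\]
Suppose that $U:\C\to\R^N$ is smooth and solves
\begin{equation}\label{scaled}
\pa\pb U=X-\ep^2X\circ AX,\qquad X_j=|P_j|^2e^{-(AU)_j}.
\end{equation}
Then $u(z)=\log X(\ep z)+2\log\ep$ solves \eqref{sys}. Dropping the quadratic term
in \eqref{scaled}, while keeping the polynomials $P_j$, gives a Toda system. We
recall how to solve it.

Write $\g=\n_-\oplus\h\oplus\n_+$, with Chevalley generators $e_j,f_j,h_j$, and let
$\h_\R$ be the real span of the $h_j$. Let $G$ be the simply connected group and
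$G_\pm=\exp\n_\pm$. Let $K$ be the compact form for which $e_j^*=f_j$. The
fundamental representations carry $K$-invariant Hermitian products. We denote
their highest weights by $\omega_j$, and choose unit highest weight vectors $v_j$.
Let $\g=\bigoplus_l\g_l$ be the grading by the height of roots. The theory of the
principal $\mathfrak{sl}_2$ \cite{K} gives:
\begin{equation}\label{inj}
\text{if all }c_j\neq0,\text{ then }\operatorname{ad}\Big(\sum_jc_jf_j\Big):
\g_{l+1}\to\g_l\text{ is injective for }l\ge0 .
\end{equation}
Define $\theta\in\h_\R$ by $\alpha_j(\theta)=n_j+1$, and put
$d_j=(\omega_j-w_0\omega_j)(\theta)$. Since $\alpha_j=\sum_iA_{ji}\omega_i$,
\begin{equation}\label{Ad}
(Ad)_j=n_j+n_{j^*}+2 .
\end{equation}

Let $\Psi_\ep:\C\to G_-$ solve $\Psi_\ep^{-1}\Psi_\ep'=\sum_jP_jf_j$ with
$\Psi_\ep(0)=1$. For $g\in G$ set
\[
U_j^{\ep,g}=\log|g\Psi_\ep(z)v_j|^2,\qquad
x_j^{\ep,g}=|P_j|^2e^{-(AU^{\ep,g})_j}.
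\]

\begin{lemma}\label{toda}
We have $\pa\pb U^{\ep,g}=x^{\ep,g}$. The function $U_j^{\ep,g}-d_j\ell$ extends to
$S^2=\C\cup\{\infty\}$, and is jointly smooth in $(z,\ep,g)$. Its value at $\infty$
is $\log|gv_j^-|^2$, where $v_j^-\ne0$ is a fixed lowest weight vector.
\end{lemma}

\begin{proof}
Take the Iwasawa decomposition $g\Psi_\ep=k\,e^Hg_+$, with $k\in K$, $H\in\h_\R$
and $g_+\in G_+$. Then $U_j=2\omega_j(H)$. Put $c_j=P_je^{-\alpha_j(H)}$, so that
$|c_j|^2=x_j$. Since $\Psi_\ep$ is holomorphic,
\[
k^{-1}\pb k\in-\pb H+\n_+,\qquad k^{-1}\pa k\in\sum_jc_jf_j+\h+\n_+ .
\]
Also $k^{-1}\pa k=-(k^{-1}\pb k)^*$. Hence
\begin{equation}\label{frame}
k^{-1}\pa k=\pa H+\sum_jc_jf_j,\qquad k^{-1}\pb k=-\pb H-\sum_j\bar c_je_j .
\end{equation}
The $\h$-component of the Maurer--Cartan equation is
$2\pa\pb H=\sum_j|c_j|^2h_j$. This is the first assertion.

Expand $\Psi_\ep$ in iterated integrals. The component of $\Psi_\ep(z)v_j$ of
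weight $\omega_j-\beta$ is then a homogeneous polynomial in $(z,\ep)$ of degree
$\beta(\theta)$. So the degree in $z$ is at most $d_j$, and the coefficient of
$z^{d_j}$ is the lowest weight component $v_j^-$ of $\Psi_0(1)v_j$. It remains to
see that $v_j^-\neq0$.

By the Bruhat decomposition, $\Psi_0(1)\in G_+w\,e^{\h}G_+$ for some $w$ in the
Weyl group. The lowest weight occurring in $\Psi_0(1)v_j$ is then $w\omega_j$, and
$\Psi_0(z)v_j$ has degree $(\omega_j-w\omega_j)(\theta)$. It follows that
$x_j^{0,1}$ is comparable to $|z|^{-2+2(w\alpha_j)(\theta)}$ at infinity. But
$x_j^{0,1}=\pa\pb U^{0,1}_j$ is integrable, since it is nonnegative and
$U_j^{0,1}=O(\log|z|)$. So $w\alpha_j$ is a negative root for every $j$. Thus
$w=w_0$, and $v_j^-\ne0$.
\end{proof}

In particular $x^{\ep,g}/\varrho$ is smooth on $S^2$, jointly with the parameters.

We identify $G_-$ with $\n_-\cong\R^m$ by the exponential map, where
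$m=2\dim_\C\n_-$. For $\nu\in G_-$ we write $U^\nu=U^{0,\nu}$ and
$x^\nu=x^{0,\nu}$, and we put
\[
L_\nu\phi=\pa\pb\phi+x^\nu\circ A\phi,\qquad
\mathcal K_\nu=\{\phi\in C^\infty(S^2,\R^N):L_\nu\phi=0\}.
\]

\begin{proposition}\label{kernel}
The map $Y\mapsto\frac{d}{ds}\big|_{s=0}U^{0,\exp(sY)\nu}$ is a real linear
isomorphism from $\h_\R\oplus\n_-$ onto $\mathcal K_\nu$.
\end{proposition}

For $SU(N+1)$ this is due to Lin, Wei and Ye \cite{LWY}. A proof for every $\g$ is
given in the Appendix. Let $Z_1,\dots,Z_m$ be the partial derivatives of $U^\nu$
with respect to the coordinates of $\nu$. Since $G_-$ fixes $v_j^-$, Lemma
\ref{toda} and Proposition \ref{kernel} have two consequences.
\begin{enumerate}
\item The $Z_a$ are linearly independent elements of $\mathcal K_\nu$, and
$Z_a(\infty)=0$.
\item The evaluation $Z\mapsto Z(\infty)$ maps $\mathcal K_\nu$ onto $\R^N$.
Indeed $Y\in\h_\R$ gives $Z_j(\infty)=2(w_0\omega_j)(Y)$.
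\end{enumerate}

\section{\bf Applications of a Pohozaev identity}

For $\nu=1$, the element of $\mathcal K_\nu$ generated by $\theta$ is
$-r\pa_rU^\nu$ plus a constant vector. This is the usual Pohozaev multiplier. We
test the equation with the other multipliers $Z_a$ instead. Define
\[
\Phi(\nu)=\frac12\int_\C x^\nu\cdot Sx^\nu,\qquad
\mathcal E(\nu)=\sum_jD_j\int_\C x^\nu_j\log x^\nu_j .
\]
Both are smooth functions of $\nu$, by Lemma \ref{toda}.

\begin{lemma}\label{poho}
For all $\nu\in G_-$,
\[
\mathcal E(\nu)=\mathcal E(1)+\pi\sum_jD_jn_jU^\nu_j(0).
\]
\end{lemma}

\begin{proof}
Let $Z=Z_a$ and $x=x^\nu$, and let a dot denote the corresponding derivative in
$\nu$. Then
\[
\dot x=\pa\pb Z=-x\circ AZ,\qquad \int_\C\dot x=0,\qquad
\pa\pb\log x_j=\pi n_j\delta_0-(Ax)_j .
\]
We test the last equation with $D_jZ_j$. At infinity $Z=O(|z|^{-1})$,
$\nabla Z=O(|z|^{-2})$, $\log x_j=O(\log|z|)$ and $\nabla\log x_j=O(|z|^{-1})$. So
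there is no boundary term, and
\[
\dot{\mathcal E}=\sum_jD_j\int_\C\pa\pb Z_j\,\log x_j
=\pi\sum_jD_jn_jZ_j(0)-\int_\C Z\cdot Sx .
\]
By \eqref{sym}, $Z\cdot Sx=-\sum_jD_j\dot x_j$, whose integral is zero. The two
sides of the claimed identity thus have the same derivatives. They agree at
$\nu=1$, where $U^\nu_j(0)=0$.
\end{proof}

\begin{proposition}\label{proper}
$\Phi(\nu)\to\infty$ as $\nu\to\infty$ in $G_-$.
\end{proposition}

\begin{proof}
Assume $\Phi(\nu)\le T$, so that $\|x^\nu\|_{L^2}\le C$. The constants in this
proof do not depend on $\nu$. Since $\nu v_j-v_j$ is orthogonal to $v_j$,
\[
U_j^\nu(0)=\log|\nu v_j|^2\ge0\qquad\text{for all }j .
\]
As $t\log t\le t^2$, we have $\mathcal E(\nu)\le C$. By Lemma \ref{poho},
$U_j^\nu(0)\le C$ whenever $n_j>0$, and there is at least one such $j$.

To reach the other indices, fix any $j$ and let
$y=-(AU^\nu)_j=\log x^\nu_j-2n_j\log|z|$. This function is smooth, and
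$\pa\pb y=-(Ax^\nu)_j$ is bounded in $L^2$. Green's formula and Jensen's
inequality give
\[
y(0)\le\frac1\pi\int_{B_1}y+C
\le\log\Big(\frac1\pi\int_{B_1}x^\nu_j\Big)+C\le C .
\]
This means that
\[
\sum_{i\ne j}|A_{ji}|\,U^\nu_i(0)\le2U^\nu_j(0)+C .
\]
So a bound at one vertex of the Dynkin diagram passes to its neighbours. The
diagram is connected, and therefore all the vectors $\nu v_j$ are bounded.

The orbit of $(v_1,\dots,v_N)$ under the unipotent group $G_-$ is closed, by the
Kostant--Rosenlicht theorem, and its stabilizer is trivial. Hence
$\nu\mapsto(\nu v_j)_j$ is a proper map, and $\nu$ is bounded.
\end{proof}

\begin{corollary}\label{degree}
There is a bounded open set $\Omega\subset\R^m$ such that $\nabla\Phi\ne0$ on
$\pa\Omega$ and $\deg(\nabla\Phi,\Omega,0)=1$.
\end{corollary}

\begin{proof}
By Sard's theorem we can choose a regular value $T$ of $\Phi$ larger than its value
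at the identity. The set $\Omega=\{\Phi<T\}$ is bounded, by Proposition
\ref{proper}, and it contains the origin of $\n_-$.

Let $\gamma=\exp(it\theta)\in K$. By homogeneity,
$\gamma^{-1}\Psi_0(z)\gamma=\Psi_0(e^{it}z)$. So
$x^{\gamma\nu\gamma^{-1}}(z)=x^\nu(e^{it}z)$, and $\Phi$ is invariant under
conjugation by $\gamma$. This action is generated by the linear vector field
$\mathcal V=i\operatorname{ad}\theta$ on $\n_-$. It is complex linear and
invertible, so $\deg(\mathcal V,\Omega,0)=1$. On $\pa\Omega$ the vectors
$\mathcal V$ and $\nabla\Phi$ are nonzero and orthogonal. The linear homotopy
between them therefore has no zero there.
\end{proof}

\section{\bf The proof of Theorem \ref{plane}}

We give $S^2$ the round area element, which is $\varrho$ times Lebesgue measure,
and we use the scalar product
\[
(\phi,\phi')=\int_\C\varrho\ \phi\cdot S\phi' .
\]
The operator $\varrho^{-1}L_\nu$ is elliptic on $S^2$ with smooth coefficients. It
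is symmetric for this product, because
$(x\circ A\phi)\cdot S\phi'=\sum_jD_jx_j(A\phi)_j(A\phi')_j$. Hence it maps
$W^{2,2}(S^2)\cap\mathcal K_\nu^\perp$ isomorphically onto
$\mathcal K_\nu^\perp\subset L^2(S^2)$. For $\tau\in\R^N$ and $Z\in\mathcal K_\nu$,
Green's formula gives
\begin{equation}\label{green}
\big(\varrho^{-1}L_\nu(\tau\ell),Z\big)
=\tau\cdot S\int_\C\big(Z\,\pa\pb\ell-\ell\,\pa\pb Z\big)
=\pi\,\tau\cdot SZ(\infty).
\end{equation}

\begin{lemma}\label{linear}
The map
\[
(\phi,\tau,c)\mapsto\varrho^{-1}L_\nu(\phi+\tau\ell)-\sum_{a=1}^mc_aZ_a
\]
is an isomorphism from $(W^{2,2}(S^2)\cap\mathcal K_\nu^\perp)\times\R^N\times\R^m$
onto $L^2(S^2)$.
\end{lemma}

\begin{proof}
Since $\dim\mathcal K_\nu=N+m$, it is enough to show that $\tau=0$ and $c=0$ if the
image is orthogonal to $\mathcal K_\nu$. Pairing with $\sum_ac_aZ_a$, which
vanishes at $\infty$, gives $c=0$ by \eqref{green}. Then
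$\tau\cdot SZ(\infty)=0$ for all $Z\in\mathcal K_\nu$, and so $\tau=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{plane}]
We look for a solution of \eqref{scaled} of the form
\[
U=U^{\ep,\nu}+\psi,\qquad \psi=\phi+\tau\ell,\qquad
X=x^{\ep,\nu}\circ e^{-A\psi},
\]
with $\nu\in\overline\Omega$, $\phi\in W^{2,2}(S^2,\R^N)$ and $\tau\in\R^N$. We
treat the coefficient of the quadratic term as an independent parameter $\delta$,
and put
\[
\mathcal P=\varrho^{-1}\big\{\pa\pb\psi-X+x^{\ep,\nu}+\delta\,X\circ AX\big\}.
\]
Then \eqref{scaled} is the equation $\mathcal P=0$ with $\delta=\ep^2$.

The function $x^{\ep,\nu}/\varrho$ is smooth on $S^2$, and $W^{2,2}\subset C^0$.
Moreover $\tau\mapsto e^{-\ell A\tau}$ is smooth near $0$ with values in
$L^4(S^2)$. Thus $\mathcal P$ is a smooth function of $(\phi,\tau,\ep,\delta,\nu)$
with values in $L^2(S^2)$, for small $\tau$. It vanishes when $\phi$, $\tau$ and
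$\delta$ vanish, for all $\ep$ and $\nu$.

By Proposition \ref{kernel}, $\mathcal K_\nu$ has a basis depending smoothly on
$\nu$. We apply the implicit function theorem to
\begin{equation}\label{reduced}
\mathcal P=\sum_ac_aZ_a,\qquad \phi\perp\mathcal K_\nu .
\end{equation}
The linearization in $(\phi,\tau,c)$ at $\ep=\delta=0$ is the map of Lemma
\ref{linear}. Since $\overline\Omega$ is compact, \eqref{reduced} has a unique
small solution $(\phi,\tau,c)$ for all $\nu\in\overline\Omega$ and all small
$(\ep,\delta)$. It is smooth in the parameters. By uniqueness it vanishes when
$\delta=0$, whatever the value of $\ep$. Therefore
\[
\|\phi\|_{W^{2,2}}+|\tau|\le C|\delta|,\qquad
c=\delta\,\tilde c(\ep,\delta,\nu),
\]
with $\tilde c$ continuous.

Differentiate \eqref{reduced} in $\delta$ at $\ep=\delta=0$, and pair the result
with $Z_b$. The terms containing $L_\nu$ drop out, by symmetry and by
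\eqref{green}. Since $\pa x^\nu/\pa\nu_b=-x^\nu\circ AZ_b$, we obtain
\[
\sum_a(Z_a,Z_b)\,\tilde c_a(0,0,\nu)
=\sum_jD_j\int_\C x^\nu_j(Ax^\nu)_j(AZ_b)_j
=-\frac{\pa\Phi}{\pa\nu_b}.
\]
The Gram matrix $((Z_a,Z_b))$ is positive definite, so it can be deformed linearly
to the identity through invertible matrices. By Corollary \ref{degree},
$-\tilde c(0,0,\cdot)$ has no zero on $\pa\Omega$ and has degree $1$. The same is
then true of $-\tilde c(\ep,\ep^2,\cdot)$ for small $\ep$. So there is
$\nu\in\Omega$ with $c=0$.

For this $\nu$, the function $U$ solves \eqref{scaled}, and it is smooth on $\C$ by
elliptic regularity. Hence $u(z)=\log X(\ep z)+2\log\ep$ solves \eqref{sys}. By
Lemma \ref{toda} and \eqref{Ad}, $u_i=-2\beta_i\log|z|+O(1)$ at infinity, with
\[
\beta_i=(Ad)_i-n_i+(A\tau)_i=n_{i^*}+2+O(\ep^2).
\]
Finally $X_i\le C\varrho\,e^{C\ep^2\ell}\le C$ on $\C$, and $X_i(1)\ge C^{-1}$. This
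gives the bounds on $\sup e^{u_i}$.
\end{proof}

\section{\bf Appendix}

We prove Proposition \ref{kernel}. The second step is a linearized form of the
Drinfeld--Sokolov normalization \cite{DS}. It plays the role of the holomorphic
invariants used in \cite{LWY}.

\medskip
\noindent{\it Step 1: injectivity.} By Lemma \ref{toda}, the derivative $Z$
associated with $Y$ lies in $\mathcal K_\nu$. Let $k$ be as in \eqref{frame}, with
$\ep=0$ and $g=\nu$, and put $\eta=\operatorname{Ad}(k^{-1})(Y+Y^*)$. Denote by
$\eta_l$ its component in $\g_l$. Then
$Z_j=\langle\eta v_j,v_j\rangle=\omega_j(\eta_0)$. By \eqref{frame},
\[
\pa\eta_l+[\pa H,\eta_l]+\Big[\sum_jc_jf_j,\eta_{l+1}\Big]=0 ,
\]
and all $c_j$ are nonzero on $\C\setminus\{0\}$. If $Z=0$, then $\eta_0=0$, and
\eqref{inj} gives $\eta_l=0$ for all $l\ge0$ by induction. Since $\eta^*=\eta$, we
get $\eta=0$. Thus $Y+Y^*=0$, and $Y=0$.

\medskip
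\noindent{\it Step 2: $\dim\mathcal K_\nu\le N+m$.} We work on the cylinder with
coordinate $t=\log z$, and now $\pa=\pa_t=z\pa_z$. Define an $\h_\R$-valued
function $\mathsf H$ by $\alpha_j(\mathsf H)=\log(|z|^2x^\nu_j)$. Put
\[
f=\sum_jf_j,\qquad E=-\sum_je^{\alpha_j(\mathsf H)}e_j,
\]
\[
\nabla_t=\pa+\operatorname{ad}(f-\pa\mathsf H),\qquad
\nabla_{\bar t}=\pb+\operatorname{ad}E .
\]
For an arbitrary function $\mathsf H$, the curvature of this connection is
$\pa\pb\mathsf H+\sum_je^{\alpha_j(\mathsf H)}h_j$. For our $\mathsf H$ it vanishes,
by Lemma \ref{toda}.

Let $\phi\in\mathcal K_\nu$ and $\varphi=-\sum_j\phi_jh_j$. The equation
$L_\nu\phi=0$ says that the derivative of the curvature in the direction $\varphi$
is zero, that is,
\begin{equation}\label{closed}
\nabla_t[\varphi,E]=\nabla_{\bar t}(-\pa\varphi).
\end{equation}

For $l\ge0$ fix a complement $C_l$ of $[f,\g_{l+1}]$ in $\g_l$. By \eqref{inj}, we
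can solve
\[
-\pa\varphi-\nabla_t\sigma=R,\qquad \sigma\in\n_+,\quad R_l\in C_l,
\]
uniquely, one degree at a time. Indeed the equation in degree $l$ determines
$\sigma_{l+1}$ and $R_l$ from $\sigma_l$. Each $R_l$ is a linear combination of the
derivatives $\pa^i\varphi$, $i\ge1$, with coefficients that are polynomials in the
$\pa^i\mathsf H$, $i\ge1$. The functions $\varphi$ and $\pa\mathsf H$ are smooth on
$S^2$, and $z\pa_z$ is a smooth vector field vanishing at $0$ and $\infty$. So
$R\to0$ at both ends of the cylinder.

Put $\chi=[\varphi,E]-\nabla_{\bar t}\sigma$, which takes values in $\n_+$. By
\eqref{closed} and flatness, $\nabla_t\chi=\nabla_{\bar t}R$. In degree $l$ this
reads
\[
\pa\chi_l-[\pa\mathsf H,\chi_l]+[f,\chi_{l+1}]=\pb R_l+[E,R_{l-1}].
\]
Suppose that $\chi_l=0$ and $R_{l-1}=0$, as is the case for $l=0$. Then
$[f,\chi_{l+1}]=\pb R_l\in C_l$, so both sides vanish. Thus $\chi_{l+1}=0$. Also
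$R_l$ is holomorphic and tends to zero at both ends, so $R_l=0$. By induction,
\[
\nabla_t\sigma=-\pa\varphi,\qquad \nabla_{\bar t}\sigma=[\varphi,E].
\]

In degree zero the first equation gives $\pa\varphi=-[f,\sigma_1]$. This also
determines $\pb\varphi$, since $\varphi$ takes values in $\h_\R$. The remaining
components express $\pa\sigma$ and $\pb\sigma$ linearly in terms of
$(\varphi,\sigma)$. Hence $(\varphi,\sigma)$ satisfies a real linear ordinary
differential equation along every path. It is therefore determined by its value in
$\h_\R\oplus\n_+$ at one point. So $\dim\mathcal K_\nu\le N+m$, which together with
Step 1 proves the proposition. \hfill$\Box$

\end{document}
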